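\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{mainteo}{Main Theorem}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\title[Non existence of attractors and repellers]{Non existence of attractors and repellers for smooth diffeomorphisms of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed connected three-manifold we construct a $C^2$-open set of diffeomorphisms whose $C^r$-generic elements, $2\le r\le\infty$, have neither attractors nor repellers. The examples answer two questions of Bonatti and Shinohara. Every diffeomorphism in the open set has exactly one quasi-attractor and one quasi-repeller, their basins contain open sets of full measure, and the remaining chain recurrence classes lie in periodic discs. In fact two discs contain all but finitely many classes. In higher dimensions a variant of the construction gives $C^1$-open sets.
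\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasi-attractor} of a diffeomorphism $g$ is a chain recurrence class with arbitrarily small trapping neighborhoods, that is, open neighborhoods $U$ with $g(\overline U)\subset U$. It is an \emph{attractor} if it is the maximal invariant set of one of them. This includes the usual transitive attractors. Quasi-repellers and repellers are defined using $g^{-1}$.

In 2009, Bonatti, Li and Yang \cite{BLY} found locally $C^r$-generic diffeomorphisms without attractors, for all $r\ge1$ and in all dimensions $d\ge3$. For $d\ge4$ they could exclude repellers as well. Potrie \cite{P1} then built examples on $\mathbb T^3$ for which the other classes can be located: there is a unique quasi-attractor, and every other class lies in the orbit of a periodic disc. The later version \cite{P2} also gives, on any manifold of dimension at least three, an open region with a similar description.

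In dimension three, these constructions destroy the attractor by making sources accumulate on it, so they have infinitely many repellers. Bonatti and Shinohara \cite{BS} obtained locally $C^1$-generic diffeomorphisms of three-manifolds with neither attractors nor repellers. Their perturbations use the scale invariance of the $C^1$ distance, and they asked the following for $2\le r\le\infty$ on a three-manifold \cite[Questions 1 and 2]{BS}.
\begin{itemize}
\item[-] Are there locally $C^r$-generic diffeomorphisms with a wild (generically non isolated) and volume hyperbolic class which is not contained in a normally hyperbolic surface?
\item[-] Are there locally $C^r$-generic diffeomorphisms without attractors or repellers?
\end{itemize}

We answer both questions positively, with examples that also have the localization property of \cite{P1}. By a \emph{periodic disc} we mean a $C^1$-embedded two-dimensional disc $\Delta$, open or closed, with $g^n(\Delta)\subset\Delta$ for some integer $n\neq0$. An invariant compact set is \emph{volume hyperbolic} if it has a dominated splitting whose first bundle uniformly contracts volume and whose last bundle uniformly expands it. The \emph{basin} of a quasi-attractor (resp.\ quasi-repeller) is the set of points whose forward (resp.\ backward) orbit converges to it.

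\begin{mainteo}
Let $M$ be a closed connected manifold of dimension $d\ge3$. Let $r_0=2$; if $d\ge4$ one may also take $r_0=1$. There is a non empty open set $\U\subset\Diff^{r_0}(M)$ such that every $g\in\U$ has the following properties.
\begin{enumerate}
\item It has exactly one quasi-attractor $\Lambda_g$ and one quasi-repeller $\Lambda_g^-$. The basin of each contains an open set of full Lebesgue measure in $M$.
\item Every other chain recurrence class lies in the orbit of a periodic disc. If $r_0=2$, all but finitely many classes lie in the union of two embedded two-dimensional discs.
\item The sets $\Lambda_g$ and $\Lambda^-_g$ are volume hyperbolic. If $d=3$, neither is contained in a normally hyperbolic surface.
\end{enumerate}
Moreover, for each $r\in\{r_0,r_0+1,\dots,\infty\}$ there is a $C^r$-residual subset of $\U\cap\Diff^r(M)$ whose elements have neither attractors nor repellers. For these elements, each of $\Lambda_g$ and $\Lambda_g^-$ is accumulated by infinitely many classes reduced to periodic saddles.
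\end{mainteo}

We also show that open sets with generic absence of attractors and repellers occur $C^0$-close to any diffeomorphism (Theorem \ref{t.dense}).

The principal case is $d=3$. For $r\ge2$ it improves the main theorem of \cite{P1} in three ways: repellers disappear too, the manifold is arbitrary, and two discs replace countably many. For $d\ge4$ the absence of attractors and repellers is due to \cite{BLY}, and what we add is the description of the dynamics on the whole manifold. We do not recover the case $d=3$, $r=1$ of \cite{P1,P2}, nor the invariant foliation and the SRB measures obtained there.

The idea is as follows. We immerse a disc in itself so that area is expanded, and lift the immersion to an embedding of a ball by adding a strong contraction. There is then no room for sinks or sources. The immersion overlaps itself so much that the projection of the quasi-attractor covers a large region, which surrounds a few small windows. Over the middle of the windows the immersion has only one sheet, and there we put an area expanding Newhouse horseshoe. This horseshoe belongs to the quasi-attractor. Its tangencies create sources of the immersion, and these lift to saddles that no pseudo-orbit from the quasi-attractor can reach.

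Several ingredients are borrowed. The covering argument is that of blenders \cite{BD} and fat baker's maps \cite{AY}. The persistent tangencies are those of Newhouse \cite{N1} and Asaoka \cite{As}, and Proposition \ref{p.create} is a version of Newhouse's creation of sinks \cite{N2}. Deducing uniqueness of the quasi-attractor from a dense stable manifold, and substituting a model for the sinks of a gradient map, come from \cite{BLY}. The count of itineraries is in the spirit of \cite{BV}. Isolating a saddle by keeping its stable manifold away from the class is the criterion used in \cite{BS}, and Lemma \ref{l.holes} is modeled on Potrie's observation that the other classes sit inside holes bounded by the quasi-attractor. Attracting sets with tangencies and a volume expanding center-unstable bundle appear in \cite{TS}.

\subsection{Some questions left open}
For $d=3$, properties (1) and (2) hold on a $C^1$-open set. The $C^2$ topology is needed only to make tangencies persist on a surface, so a $C^1$ version of our mechanism would run into Smale's conjecture on the density of hyperbolicity for surfaces. We do not know whether a single $C^1$-open set of a three-manifold can have $C^r$-generic absence of attractors and repellers for all $r$. We also do not know whether the smooth elements of $\U$ have a physical measure.

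\subsection{Organization of the paper}
Section \ref{s.construction} defines $\U$ and proves uniqueness of the quasi-attractor. Section \ref{s.generic} proves the generic statement and section \ref{s.local} proves (2). Section \ref{s.basins} completes (1) and proves (3). Section \ref{s.isotopy} treats arbitrary isotopy classes.

\section{Construction of the example}\label{s.construction}

We use the basic theory of hyperbolic sets \cite{KH} and the following facts from Conley's theory \cite{Co}. Quasi-attractors always exist. Each $\omega$-limit set lies in a class. Any two points of a class are joined by arbitrarily fine pseudo-orbits inside the class. A class that meets a trapping region is contained in it. The chain recurrent set varies upper semicontinuously with the map. Note also that a point whose $\alpha$-limit set lies in a quasi-attractor belongs to that quasi-attractor.

We also use the \emph{disc theorem} \cite[Chapter 8]{Hi}: two equally oriented embeddings of a finite disjoint union of closed $j$-balls in $\R^j$, $j\ge2$, differ by a compactly supported ambient isotopy.

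Put $k=2$ if $r_0=2$ and $k=3$ if $r_0=1$, so that $k<d$. Let $B^j(\rho)$ be the closed ball of radius $\rho$ about $0\in\R^j$, and $B^j=B^j(1)$. Smooth means $C^\infty$, and maps on compact sets are understood to be defined on a neighborhood.

\subsection{The local model}

\begin{lema}\label{l.model}
There are a finite disjoint union $R\subset\R^k$ of compact convex bodies, a compact set $X\subset\inte R$ and a smooth embedding $\varphi:R\to\R^k$ with $\det D\varphi>1$, such that every map $C^{r_0}$-close to $\varphi$ has a transitive locally maximal hyperbolic set $K$, with one-dimensional stable bundle, satisfying:
\begin{itemize}
\item[(W1)] $K$ contains a fixed point $q$, depending continuously on the map, at which the product of any two eigenvalues has modulus larger than $1$;
\item[(W2)] a stable and an unstable manifold of $K$ are tangent at some point $t$, and both $K$ and the orbit of $t$ lie in $\inte X$;
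\item[(W3)] the forward orbit of some point of $\partial R$ stays in $R$ and converges to $K$.
\end{itemize}
\end{lema}

\begin{proof}
In both cases $X$ is $R$ minus a sufficiently thin neighborhood of $\partial R$.

\emph{The case $k=2$} (after \cite{N1}). Let $R$ be the union of
\[
R_\pm=\{\tfrac1{10}\le\pm x\le\tfrac{11}{10},\ |y|\le\tfrac{11}{10}\},\qquad
R_*=\{|x|\le\tfrac1{20},\ |y-1|\le\tfrac1{20}\}.
\]
With $\beta=2(4/9)^5<1/25$, define
\[
\varphi(x,y)=
\begin{cases}
(\frac52x\mp\frac32,\ \frac49y\pm\frac59)&\text{on }R_\pm,\\
(1-\beta+2(1-y)+x^2,\ x)&\text{on }R_*.
\end{cases}
\]
The three images are disjoint, and the Jacobians are $10/9$ and $2$. The maximal invariant set of $R_+\cup R_-$ is a horseshoe $K=C_1\times C_2$, where $C_1$ and $C_2$ are Cantor sets with convex hull $[-1,1]$ and thicknesses $2$ and $4$. The fixed point $q=(1,1)$ and its vertical stable segment give (W1) and (W3), robustly.

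The horizontal unstable segments at heights $y\in C_2\cap[1-\beta,1]$ cross $R_*$, where they are mapped to parabolas with vertical tangent on the $x$-axis. The vertices form a Cantor set of thickness $4$ with convex hull $[1-\beta,1+\beta]$. The vertical stable segments meet this axis in $C_1$. Newhouse's gap lemma says that two Cantor sets intersect if the product of their thicknesses exceeds $1$ and neither lies in a component of the complement of the other. This gives (W2) for $\varphi$. After a $C^2$-small perturbation the line of tangencies persists as a $C^1$ curve, and the endpoints and thicknesses of the two Cantor sets on it change little \cite[Chapters 4 and 6]{PT}. So (W2) persists.

\emph{The case $k=3$} (after \cite{As,BLY}). Take a smooth orientation preserving embedding $\psi:B^2\to\inte B^2$ whose chain recurrent set consists of finitely many sources and a Plykin attractor $P$, with $\det D\psi>1$ at some fixed point of $P$ \cite[Section 2.5]{BLY}. In $\inte B^2\setminus\psi(B^2)$ choose a small square in which the stable leaves of $P$ are nearly parallel to one side. Let $\gamma$ be a direct similarity sending $B^2$ to a much smaller disc about the center of the square. For large $\mu$ put
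\[
\varphi(v,u)=
\begin{cases}
(\psi(v),\ \mu u)&\text{on }R_0=B^2\times[-\frac14,\frac14],\\
(\gamma(v),\ \mu(u-1))&\text{on }R_1=B^2\times[\frac34,\frac54],
\end{cases}
\]
and $R=R_0\cup R_1$. This is an embedding with Jacobian larger than $1$, and the expansion of $u$ dominates the derivative in $v$. By the graph transform, every $C^1$-close map has the following property.
\begin{itemize}
\item[$(*)$] For $\omega\in\{0,1\}^{\mathbb N}$, the points whose $j$-th iterate lies in $R_{\omega_j}$ for all $j\ge0$ form a $C^1$ graph $\Delta_\omega$ over $B^2$, which is $C^1$-close to a horizontal disc. It is mapped into the disc of the shifted sequence.
\end{itemize}
On $\Delta_{000\dots}$ the map is $C^1$-close to $\psi$. Let $K$ be the continuation of $P$ in this disc. Then (W1) holds, and the points of $\partial\Delta_{000\dots}$ give (W3).

The part of the unstable lamination of $K$ that continues $P\times[-2,2]$ cuts $\Delta_{100\dots}$ transversally, in a compact lamination by $C^1$ curves close to $P\times\{1\}$. The image of this lamination lies in $\Delta_{000\dots}$, near the center of the square, where the stable leaves are disjoint graphs over one side. Let $t$ be a point of the image on the highest stable leaf that meets it. The curve of the lamination through $t$ stays on one side of that leaf, so the two are tangent. This is (W2).
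\end{proof}

Write the points of $\R^k$ as $w=(x,y)\in\R\times\R^{k-1}$, and let $L(x,y)=(4^kx,y/4)$. Thus $\det L=4$.

\begin{lema}
The map $\varphi$ extends to a smooth diffeomorphism $\Phi$ of $\R^k$ with $\det D\Phi>1$ which equals $L$ outside a compact set.
\end{lema}

\begin{proof}
Enlarge the components of $R$ slightly to disjoint smooth balls, with union $R'$. The disc theorem gives a diffeomorphism $\Phi_0$ equal to $\varphi$ on $R'$ and to $L$ outside a compact set. Choose a smooth function $J>1$ that agrees with $\det D\Phi_0$ near $R'$ and outside a compact set. By changing $J$ slightly on a very large region where it equals $4$, we arrange that $\int(J-\det D\Phi_0)=0$.

Moser's theorem \cite{Mo} says that two volume forms on a connected manifold whose difference has compact support and integral zero are related by a compactly supported diffeomorphism. Applied in $\R^k\setminus R'$, it gives $\theta$ with $\det D(\Phi_0\circ\theta)=J$. Take $\Phi=\Phi_0\circ\theta$.
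\end{proof}

Let $D_\rho=[-\rho,\rho]\times B^{k-1}(\rho)$, $D=D_1$ and $a=4^{-k}/8$. Fix a closed ball $O\subset\inte D_a$ centered at $0$. After conjugating by a homothety, we may assume that $\inte O$ contains $R$, $\Phi(R)$, $\Phi^{-1}(R)$ and the support of $L^{-1}\Phi$. Then $\Phi$ maps $[-2a,2a]\times B^{k-1}$ onto $D_{1/4}$. Shrinking the components of $R$ slightly, we get a union of convex bodies $R^\flat\subset\inte R$ with $X\subset\inte R^\flat$. The region that the quasi-attractor will cover is
\[
Z=D_{1/2}\setminus\inte R .
\]

\subsection{A long tube}
Each $w\in Z$ is the center of a cylinder $w+D_\rho\subset\inte D_{3/4}\setminus R^\flat$ whose end faces are not in the hyperplane $\{x=a\}$. Choose finitely many such cylinders $w_i+D_{\rho_i}$ so that their cores $w_i+D_{\rho_i/4}$ cover $Z$. We list each of them twice.

\begin{lema}\label{l.tube}
There are $s_*>2a$ and a smooth orientation preserving immersion $T:\R\times B^{k-1}\to\inte D_{3/4}$, injective on each $\{s\}\times B^{k-1}$, with the following properties. We write $T_s=T(\{s\}\times B^{k-1})$.
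\begin{itemize}
\item[(T1)] $T=\Phi$ for $|s|\le2a$. If $|s|\ge a$, then $T_s\cap R^\flat=\emptyset$. If $s\le 2a$, then $T_s\subset\inte D_{1/2}$.
\item[(T2)] There are disjoint intervals $[s_i-\rho_i,s_i+\rho_i]\subset(2a,s_*)$ on which $T(s,y)=w_i+(s-s_i,\rho_iy)$.
\item[(T3)] Only finitely many $s'\in[a,s_*]$ satisfy $T_{s'}\cap\{x=a\}\ne\emptyset$, and they lie in $(2a,s_*)$. Near each of them $T(s,y)=(a\pm(s-s'),\,G(y))$, where $G$ is an affine contraction.
\item[(T4)] On each half-line $\pm s\ge s_*$ the map $T$ is periodic in $s$ and takes values in $\inte Z$. Each period contains a slice $T_s\subset\{x<a\}$ and a slice $T_s\subset\{x>a\}$.
\end{itemize}
\end{lema}

\begin{proof}
The open sets $\inte Z$ and $\inte D_{3/4}\setminus R^\flat$ are connected, because $k\ge2$. Fix a small circle in $\inte Z$ that has points on both sides of $\{x=a\}$. We extend the axis of $D_{1/4}$ to an immersed line $\Gamma$. On the left it goes through $\inte Z$ to the circle and then runs around it periodically. On the right it stays in $\inte D_{3/4}\setminus R^\flat$, follows the axes of the listed cylinders one after another in the direction of increasing $x$, and then also runs around the circle periodically. We make the finitely many crossings of $\{x=a\}$ that occur on the right, before the periodic part, straight, orthogonal and of unit speed.

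For $|s|\ge2a$ put $T(s,y)=\Gamma(s)+\rho(s)n(s)y$, where $n(s)$ is a positively oriented orthonormal frame of the normal space. Since $SO(k-1)$ is connected, $n$ can be taken standard near the axes of the cylinders, constant near those crossings and periodic at the ends. Along the axis of each cylinder, including $D_{1/4}$, let $\rho(s)$ be its radius. Let $\rho$ decrease to a small constant along short straight prolongations of these axes, and keep that value elsewhere. The Jacobian of $T$ is positive on the straight parts. It is positive on the other parts if the constant is small compared with the radius of curvature. For a small constant the required inclusions hold as well.
\end{proof}

By compactness and periodicity there are positive constants $j_0,\ell_0,\ell,\tau$ with these properties. The Jacobian of $T$ is at least $j_0$. The map $T$ is injective on $I\times B^{k-1}$ whenever the interval $I$ has length at most $\ell_0$. Finally $\ell>2s_*$, and every interval of length $\ell$ contains parameters $s_-,s_+$ with
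\begin{equation}\label{e.cross}
T_{s_-}\subset\{x<a-2\tau\},\qquad T_{s_+}\subset\{x>a+2\tau\}.
\end{equation}
Divide $\R$ into $I_0=[-2a,2a]$ and consecutive closed intervals $I_i$, $i\neq0$, of length $\ell_0$. Let $m$ bound the number of them that an interval of length $\ell$ can meet. Fix $\lambda_0$ with $1<\lambda_0<\min\det D\Phi$, and then $\lambda$ so large that
\begin{equation}\label{e.theta}
\vartheta:=\frac1{\lambda_0}+\frac m\lambda<1 .
\end{equation}
Put $\lambda_i=\lambda$ for $i\ne0$.

\subsection{An embedding of a ball}
We now run along the tube very fast. For large $N$, let $\sigma$ be a smooth odd diffeomorphism of $\R$ with $\sigma'\ge1$, such that $\sigma(x)=x$ on $[0,a]$ and $\sigma(x)=2a+N(x-a)-1$ for $x\ge a+1/N$. Define
\[
F:D\to\inte D_{3/4},\qquad F(x,y)=T(\sigma(x),y),\qquad b=\sigma^{-1}(s_*).
\]
Note that $b\to a$ as $N\to\infty$. Fix $N$ so large that $Nj_0>\lambda$, that $b<\min(a+\tau,1/2)$, and that for $s\in[a,s_*]$ the slice $T_s$ meets $\{a\le x\le b\}$ only in the interior of the affine pieces given by (T3).

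Let $Q=D\times B^{d-k}$. For $p=(w,z)=(x,y,z)\in Q$ put $\pi(p)=w$ and $s(p)=\sigma(x)$. We say that $p$ lies \emph{over} $\pi(p)$. The finitely many non empty sets $Q_i=\{p\in Q:s(p)\in I_i\}$ are called \emph{slabs}. On $\pi(Q_i)$ the map $F$ is an embedding with Jacobian larger than $\lambda_i$.

Take a smooth function $h:[-1,1]\to[-\frac12,\frac12]$ that vanishes on $[-a,a]$ and is strictly increasing on $[-1,-a]$ and $[a,1]$. Take a unit vector $e\in\R^{d-k}$ and a linear isometry $E$ of $\R^{d-k}$, and define
\[
f(w,z)=\big(F(w),\ h(x)e+\eps Ez\big).
\]
For small $\eps>0$ this is an embedding of $Q$ in its interior. Indeed, it is a local diffeomorphism. The pairs $w\ne w'$ with $F(w)=F(w')$ form a compact set, since $F$ is locally injective. On this set $h(x)\ne h(x')$, since $F$ is injective on each level set of $h$. It suffices that $2\eps$ be less than the minimum of $|h(x)-h(x')|$ there. The choice of $E$ lets us prescribe the orientation of $f$.

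We fix the remaining constants. Choose $c\in(0,1)$ and $\rho_*>0$ such that:
\begin{itemize}
\item[-] $\|DF^{-1}\|\le c^{-1}$, and $|F(w)-F(w')|\ge c|w-w'|$ on each $\pi(Q_i)$;
\item[-] for each $w_0\in D_{7/8}$, the inverse branch of $F$ sending $F(w_0)$ to $w_0$ is defined on the closed ball of radius $\rho_*$ about $F(w_0)$, takes values in $D$ and is $c^{-1}$-Lipschitz.
\end{itemize}
Let $A\ge1$ be a Lipschitz constant of $h$, and $\kappa=4A/c$. Extend $\Phi|_{D_a}$ to a diffeomorphism $\bar\Phi$ of the sphere $S^k\supset\R^k$. Fix $\eps$ so small that $f$ is an embedding, $|\det Df|<1$,
\[
\eps(1+\kappa)\le c/4,
\]
and $S^k\times\{0\}$ is $2$-normally contracted for $\bar\Phi\times\eps E$.

The sets $W_i=\{|\sigma(x)-s_i|\le\rho_i/4,\ |y|\le1/4\}$ are disjoint, and $F(W_i)$ is the core of the $i$-th cylinder. They lie in the interior of
\[
\Pi=[a,b]\times B^{k-1}(1/2)\subset Z .
\]
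Fix $0<\eta<\min(1/\kappa,\rho_*/4)$ so small that the closed $2\eta$-neighborhood of $X$ lies in $R^\flat$, and that the closed $4\eta/c$-neighborhoods of the $W_i$ are disjoint and lie in $\Pi$. Put $\delta=c\eta/8$.

\subsection{The open set}\label{ss.open}
Let $\hat Q$ be a smooth closed ball around $Q$, so close to $Q$ that $f$ embeds it in $\inte Q$. Let $f_0$ be the time-one map of a gradient flow on $M$ with one sink, one source and finitely many hyperbolic saddles, each with simple eigenvalues. Take small disjoint closed balls $B^+$ about the sink and $B^-$ about the source, with $f_0^{\pm1}(B^\pm)\subset\inte B^\pm$, and identify each with $\hat Q$. Take $E$ to be the identity. The disc theorem gives diffeomorphisms $\theta^\pm$ supported in $\inte B^\pm$ with $\theta^\pm\circ f_0^{\pm1}=f$ on $B^\pm$. Put
\[
f_1=\theta^+\circ f_0\circ(\theta^-)^{-1}.
\]
Then $f_1=f$ on $B^+$ and $f_1^{-1}=f$ on $B^-$. A class of $f_1$ that is not contained in one of the balls misses both. It is then chain transitive for $f_0$, so it is one of the saddles.

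From now on $Q$ denotes the copy inside $B^+$, and $Q^H=Q\cap\{a\le x\le b\}$.

\begin{lema}\label{l.open}
There is a $C^1$-open neighborhood $\U_1$ of $f_1$ such that for each $g\in\U_1$ we have $|g-f|\le\delta$ and $\|Dg-Df\|\le\delta$ on $Q$, and the following hold.
\begin{itemize}
\item[(a)] $g(\hat Q)\subset\inte Q$, $\pi g(Q)\subset D_{3/4}$, and $|\det Dg|<1$ on $Q$. The classes not contained in $B^+\cup B^-$ are the continuations of the saddles of $f_0$, and their eigenvalues are positive and simple.
\item[(b)] Let $p\in Q$. If $\pi g(p)\in R^\flat$, then $p\in Q_0$. If $p\notin Q^H$, then $\pi g(p)\in D_{1/2}$. If $|s(p)|\ge s_*$, then $\pi g(p)\in\inte Z$.
\item[(c)] If $p\in Q_i$ and $G:\R^k\to\R^{d-k}$ is linear with $\|G\|\le\kappa$, then $u\mapsto\pi Dg_p(u,Gu)$ has determinant at least $\lambda_i$.
\item[(d)] The maximal invariant set $H_g$ of $Q^H$ is a transitive horseshoe. It has a fixed point $o_g$ with the following property: if $Y\subset Q$ is connected and $s(Y)$ has length larger than $\ell$, then $g(Y)$ meets $W^s(o_g)$.
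\item[(e)] There are a diffeomorphism $\varphi_g$ of $S^k$ with $\varphi_g^{\pm1}(R)\subset O$, and a $C^1$ map $\zeta_g:S^k\to\inte B^{d-k}$, such that the lift $\hat w=(w,\zeta_g(w))$ satisfies $g(\hat w)=\widehat{\varphi_g(w)}$ for $w\in O$. The $k$-disc $S_g=\{\hat w:w\in O\}$ is normally contracted and contains every full orbit in $Q$ lying over $O$. Moreover $\varphi_g\to\bar\Phi$ in $C^{r_0}$ as $g\to f_1$ in $C^{r_0}$.
\end{itemize}
The same statements hold for $g^{-1}$ in $B^-$.
\end{lema}

\begin{proof}
Properties (a), (b) and (c) hold for $f_1$ by construction, with room to spare. They persist by compactness and by upper semicontinuity of the chain recurrent set.

By (T3) and the choice of $N$, the set $Q^H\cap f^{-1}(Q^H)$ is a finite disjoint union of sets $Q\cap\{x\in I\}$, with $I\subset(a,b)$ a closed interval. There are at least two, as some listed cylinder meets $\{x=a\}$. On each of them $f$ maps $I$ affinely onto $[a,b]$ with slope $\pm N$, and contracts the coordinates $(y,z)$ into the interior of their range. So the maximal invariant set is hyperbolic, is conjugate to a full shift and lies in $\inte Q^H$. These properties persist. The stable manifold of a fixed point $o$ of this set contains the wall $Q\cap\{x=x(o)\}$. Hence $W^s(o_g)$ contains a nearby graph over $B^{k-1}\times B^{d-k}$, which separates $\{x<a\}$ from $\{x>b\}$ in $Q$. By \eqref{e.cross}, the connected set $g(Y)$ meets both of these sets as soon as $|g-f|<\tau$. This gives (d).

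Over $D_a$ we have $f=\bar\Phi\times\eps E$. Cutting off $g-f$, we get a perturbation of $\bar\Phi\times\eps E$ on $S^k\times\R^{d-k}$ that agrees with $g$ on $O\times B^{d-k}$. By \cite[Theorem 4.1]{HPS}, a compact $j$-normally contracted invariant manifold persists under $C^j$-small perturbations. Its continuation is $C^j$-close to it, is normally contracted, and is the maximal invariant set of a fixed neighborhood. Here that neighborhood can be taken to be $S^k\times B^{d-k}$, and the cases $j=1,2$ give (e).
\end{proof}

We define $\U\subset\U_1$ to be a $C^{r_0}$-open neighborhood of $f_1$ on which Lemma \ref{l.model} applies to $\varphi_g$, and to the corresponding map for $g^{-1}$. By symmetry, it is enough to prove the statements about quasi-attractors.

\subsection{Uniqueness of the quasi-attractor}
For a pair of points of $Q$, let $d_w$ and $d_z$ be the distances between their $w$ and $z$ coordinates. The pair is \emph{horizontal} if $d_z\le\kappa d_w$, and \emph{vertical} if $d_w\le\eta d_z$. We use the same words for tangent vectors.

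\begin{lema}\label{l.cones}
Let $g\in\U_1$.
\begin{enumerate}
\item The image of a horizontal pair contained in one slab is horizontal.
\item A pair contained in one slab whose image is vertical is itself vertical.
\item For a vertical pair, $g$ divides $d_z$ by at least $2$.
\end{enumerate}
The same holds for tangent vectors, and the horizontal cone is mapped strictly into itself.
\end{lema}

\begin{proof}
The distances $d_w',d_z'$ of the image pair satisfy
\[
d'_w\ge c\,d_w-\delta(d_w+d_z),\qquad d'_z\le A\,d_w+\eps d_z+\delta(d_w+d_z),
\]
where the first inequality requires the pair to be in one slab. Our choices give $(\eps+\delta)(1+\kappa)\le c/2$ and
\begin{equation}\label{e.const}
\eta A+2\delta\le c/2,\qquad \eta\eps+2\delta\le c\eta/2,\qquad \eta A+\eps+2\delta\le1/2 .
\end{equation}
For a horizontal pair we get $d'_w\ge cd_w/2$ and $d'_z\le\frac32Ad_w\le\frac34\kappa d_w'$. This is (1). If the image is vertical, then $(c-\eta A-2\delta)d_w\le(\eta\eps+2\delta)d_z$, which gives (2). The last inequality in \eqref{e.const} gives (3). The computation for vectors is identical.
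\end{proof}

\begin{lema}\label{l.volume}
Let $g\in\U_1$, let $z_0\in B^{d-k}$, and let $J_0,J_1,\dots$ be intervals of length at most $\ell$. The set of $p\in D\times\{z_0\}$ with $s(g^n(p))\in J_n$ for all $n\ge0$ has zero $k$-dimensional measure.
\end{lema}

\begin{proof}
For a word $(i_0,\dots,i_{n-1})$, consider the set $Y$ of points $p\in D\times\{z_0\}$ with $g^j(p)\in Q_{i_j}$ for $0\le j<n$. By Lemma \ref{l.cones}, any two points of $g^n(Y)$ form a horizontal pair, so $\pi\circ g^n$ is injective on $Y$. The iterates of the tangent planes of $D\times\{z_0\}$ stay horizontal, so by (c) this map has Jacobian at least $\prod_j\lambda_{i_j}$ on $Y$. Thus
\[
\Leb_k(Y)\le\Leb_k(D)\prod_j\lambda_{i_j}^{-1}.
\]
Sum over the words for which $I_{i_j}$ meets $J_j$ for every $j$. By \eqref{e.theta} the total is at most $\Leb_k(D)\,\vartheta^n$, which tends to $0$.
\end{proof}

\begin{lema}\label{l.unique}
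Each $g\in\U_1$ has exactly one quasi-attractor $\Lambda_g$, and $H_g\subset\Lambda_g\subset Q$.
\end{lema}

\begin{proof}
A non empty open subset of $Q$ contains a small $k$-disc $Y\subset D\times\{z_0\}$. By Lemma \ref{l.volume}, one of the intervals $s(g^n(Y))$ has length larger than $\ell$. By (d), $Y$ meets $W^s(o_g)$. So $W^s(o_g)$ is dense in $Q$, and $o_g$ belongs to the closure of every trapping region in $Q$. Therefore a quasi-attractor contained in $Q$ is the class of $o_g$, and this class contains $H_g$.

By (a), any class outside $Q$ is a saddle or lies in $\inte B^-$. A saddle is not a quasi-attractor. By (a) for $g^{-1}$, the points whose forward orbit stays in $B^-$ form a set of volume zero, so $B^-$ contains no trapping region. Since quasi-attractors exist, the lemma follows.
\end{proof}

\section{Properties of the perturbations and generic non existence of attractors and repellers}\label{s.generic}

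In Lemma \ref{l.pull} and Propositions \ref{p.cover} and \ref{p.isolated}, $g$ is any element of $\U_1$. A \emph{vertical disc} is a set $\{(v(z),z):z\in B^{d-k}\}$, where $v:B^{d-k}\to D$ is $\eta$-Lipschitz.

\begin{lema}\label{l.pull}
\begin{enumerate}
\item Let $V$ be a vertical disc and let $w_0\in D_{7/8}$ satisfy $\dist(F(w_0),\pi(V))\le\eta$. There is a vertical disc $V'$, lying over the closed $4\eta/c$-ball about $w_0$, with $g(V')\subset V$. It contains every point over $w_0$ whose image is in $V$.
\item Every $p\in Q$ over $D_{7/8}$ belongs to a vertical disc $V(p)$ each of whose forward images lies in a vertical disc. In particular $|g^n(p)-g^n(p')|\le2^{1-n}|p-p'|$ for $p'\in V(p)$ and $n\ge0$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Write $g=(g_1,g_2)$ in the coordinates $(w,z)$. Let $V$ be the graph of $v$, and let $\Psi$ be the inverse branch of $F$ at $w_0$. Consider
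\[
G_z(w)=\Psi\big(v(g_2(w,z))-g_1(w,z)+F(w)\big),\qquad (w,z)\in Q.
\]
The argument of $\Psi$ is within $3\eta+\delta\le4\eta$ of $F(w_0)$. So $G_z(w)$ is defined, belongs to $D$, and is within $4\eta/c$ of $w_0$. By \eqref{e.const}, its Lipschitz constants in $w$ and $z$ are at most
\[
(\eta A+2\delta)/c\le1/2\quad\text{and}\quad(\eta\eps+2\delta)/c\le\eta/2 .
\]
Thus $G_z$ has a unique fixed point $v'(z)$, and $v'$ is $\eta$-Lipschitz. The fixed point equation gives $g_1=v\circ g_2$ on the graph $V'$ of $v'$, that is, $g(V')\subset V$. If $g(w_0,z)\in V$, then $G_z(w_0)=w_0$, so $(w_0,z)\in V'$.

(2) Start with $\{\pi g^n(p)\}\times B^{d-k}$ and apply (1) backwards along the orbit of $p$. This gives vertical discs $V_{j,n}\ni g^j(p)$ with $g(V_{j,n})\subset V_{j+1,n}$ for $j<n$. Let $n\to\infty$ along a diagonal subsequence, using the Arzel\`a--Ascoli theorem. The estimate follows from Lemma \ref{l.cones}(3).
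\end{proof}

The next two propositions describe the opposite behaviors over $Z$ and over $X$.

\begin{prop}\label{p.cover}
A vertical disc with a point over $Z$ contains at least two points of $\Lambda_g$. Every point of $Q$ over $Z$ is in the basin of $\Lambda_g$.
\end{prop}

\begin{proof}
Let $V_0$ be such a disc. The cores cover $Z$, so $\pi(V_0)$ contains $F(w_0)$ for some $w_0$ in some $W_i$. Lemma \ref{l.pull} gives a vertical disc $V_1$ over $\Pi\subset Z$ with $g(V_1)\subset V_0$. Repeating this, we get vertical discs $V_n\subset Q^H$, $n\ge1$, with $g(V_n)\subset V_{n-1}$. A point of the nested intersection $\bigcap_ng^n(V_n)$ has its $\alpha$-limit set in $H_g\subset\Lambda_g$, so it belongs to $\Lambda_g$.

Each cylinder was listed twice, so there are two disjoint choices of $V_1$. They give two distinct points of $V_0\cap\Lambda_g$. For the last statement, take $V_0=V(p)$.
\end{proof}

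\begin{prop}\label{p.isolated}
Let $\mathcal O\subset Q$ be a hyperbolic periodic orbit over $X$ with unstable dimension $k$. Then $\mathcal O$ is a whole chain recurrence class. In particular it is disjoint from $\Lambda_g$.
\end{prop}

\begin{proof}
Fix $p\in\mathcal O$. Near $p$, the $(d-k)$-disc $V(p)$ is contained in the local stable manifold of $p$, which has the same dimension. So $V(p)$ contains a neighborhood of $p$ in that manifold.

Suppose that the class of $\mathcal O$ is larger than $\mathcal O$. Then it contains a point of $W^s(\mathcal O)\setminus\mathcal O$. To see this, take finer and finer pseudo-orbits in the class from a given point outside $\mathcal O$ to $\mathcal O$, and take a limit of their last entrances into a small neighborhood of $\mathcal O$. After iterating, we find a point $p'\in V(p)\setminus\{p\}$ in the class. Its backward orbit stays in $Q$.

The pair $p,p'$ is vertical, so its projections are within $2\eta$ of each other and both lie in $R^\flat$. By (b), both $g^{-1}(p)$ and $g^{-1}(p')$ lie in $Q_0$. By Lemma \ref{l.cones} they form a vertical pair for which $d_z$ is at least twice as large. Since $g^{-1}(p)$ is again over $X$, this can be repeated indefinitely. But $d_z\le2$ in $Q$, a contradiction.
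\end{proof}

It remains to produce such orbits near $\Lambda_g$. For $g\in\U$, let $K,q,t$ be given by Lemma \ref{l.model} for $\varphi_g$, and let $\hat K,\hat q_g,\hat t$ be their lifts to $S_g$.

\begin{lema}\label{l.inside}
For every $g\in\U$, the set $\hat K$ and the point $\hat t$ are contained in $\Lambda_g$.
\end{lema}

\begin{proof}
The lift of the point in (W3) lies over $\partial R\subset Z$. By Proposition \ref{p.cover}, its $\omega$-limit set is in $\hat K\cap\Lambda_g$. Since $\hat K$ is transitive, $\hat K\subset\Lambda_g$. Finally, the $\alpha$-limit set of $\hat t$ is in $\hat K$.
\end{proof}

The disc $S_g$ may have only finite regularity even when $g$ is smooth. For this reason we perturb directly in $M$, using only that $S_g$ is $C^1$.

\begin{prop}\label{p.create}
Let $g\in\U$ be smooth. There are smooth diffeomorphisms $g_n$, converging to $g$ in the $C^\infty$ topology, with hyperbolic periodic orbits $\mathcal O_n\subset \inte Q$ over $\inte X$, of unstable dimension $k$, such that $\dist(\mathcal O_n,\hat q_g)\to0$.
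\end{prop}

\begin{proof}
We work first with $\varphi_g$. Let $E^s\subset E^u$ be the stable line and the unstable hyperplane at $t$. The point $t$ is not in $K$, and its orbit converges to $K$ in both directions. So $K'=K\cup\{\varphi_g^j(t):j\neq0\}$ is a compact subset of $\inte X$ that does not contain $t$. Fix a neighborhood $U$ of $K$ that carries hyperbolic cone fields and in which pseudo-orbits are shadowed \cite[Theorem 18.1.2]{KH}. Fix $n_0$ with $\varphi_g^j(t)\in\inte U$ for $|j|\ge n_0$, and put $t^\pm=\varphi_g^{\pm n_0}(t)$.

\smallskip
\emph{Step 1: almost closed orbits.} Consider pseudo-orbits in $U$ of the following form. Follow the orbit of $t^+$ for a long time, then follow an orbit of $K$ until it is very close to $q$, and stay at $q$ for $j$ steps. Then follow an orbit of $K$ until it is very close to a remote preimage of $t^-$, and follow the orbit of that preimage up to $t^-$. As $K$ is transitive, the jumps can be made arbitrarily small, and $j$ can be chosen after all the other pieces.

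Shadow these pseudo-orbits and add $n_0$ iterates at each end. We obtain orbit segments in $\inte X$ from $t_n$ to $t_n'=\varphi_g^{m_n}(t_n)$, where $t_n,t_n'\to t$. They pass within $1/n$ of $q$, and all their intermediate points are within $1/n$ of $K'$. Put $L_n=D\varphi_g^{-m_n}(t_n')$. By (W1), there is a norm in which $\bigwedge^2D\varphi_g^{-1}$ is a uniform contraction near $q$. Choosing $j$ large enough for each $n$, we get
\begin{equation}\label{e.wedge}
\|{\textstyle\bigwedge^2}L_n\|\to0 .
\end{equation}

\smallskip
\emph{Step 2: along a subsequence, $L_n/\|L_n\|$ converges to a linear map $\nu$ with image $E^s$ and kernel $E^u$.} The shadowing part of the $n$-th segment starts at a point tending to $t^+$ and ends at a point tending to $t^-$. Push forward a hyperplane in the unstable cone from its first point, and pull back a line in the stable cone from its last point. This gives an invariant splitting along it, with angles bounded away from zero. The inverse derivative expands the line and contracts the hyperplane, both exponentially in the length.

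Any limit of the lines at the first point has all its forward images in the stable cones, so it is the stable direction at $t^+$. In the same way, the hyperplanes at the last point converge to the unstable space at $t^-$. Hence every limit of the normalized inverse derivatives has these two spaces as its image and kernel. Composing with the remaining $2n_0$ derivatives, which converge, proves the assertion.

\smallskip
\emph{Step 3: making the trace vanish.} Write $\nu(u)=\langle u,\xi\rangle v$, with $v$ a unit vector of $E^s$ and $\xi\neq0$ normal to $E^u$. The tangency means that $v\perp\xi$. Let $P_\beta$ be the rotation of angle $\beta$ in the plane of $v$ and $\xi$. Then
\[
\tr(\nu P_\beta^{-1})=\langle P_\beta^{-1}v,\xi\rangle=\pm|\xi|\sin\beta ,
\]
which changes sign at $\beta=0$. So for large $n$ there are angles $\beta_n\to0$ such that $L_n'=L_nP_{\beta_n}^{-1}$ has trace zero.

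Comparing singular values gives $\|\bigwedge^iL_n'\|\le\|\bigwedge^2L_n\|^{i/2}$ for $i\ge2$. By \eqref{e.wedge}, all non leading coefficients of the characteristic polynomial of $L_n'$ tend to $0$. Therefore so do its eigenvalues.

\smallskip
\emph{Step 4: closing the orbit.} Define linear maps of $\R^k\times\R^{d-k}$ by
\[
\Omega_n\big(u,\ D\zeta_g(t_n')u+z\big)=\big(P_{\beta_n}u,\ D\zeta_g(t_n)P_{\beta_n}u+z\big).
\]
They converge to the identity because $\zeta_g$ is $C^1$. So do the affine maps $\alpha_n(p)=\hat t_n+\Omega_n(p-\hat t_n')$. Fix a smooth bump function $\chi$ equal to $1$ near $\hat t$, whose support lies in $\inte Q$ and has projection disjoint from $K'$. Put
\[
\theta_n=\mathrm{id}+\chi\cdot(\alpha_n-\mathrm{id}),\qquad g_n=\theta_n\circ g .
\]
Then $g_n\to g$ in $C^\infty$. For large $n$, the lifted segment closes up to a periodic orbit $\mathcal O_n$ of $g_n$ through $\hat t_n$. The derivative of the return map preserves the $k$-plane $T_{\hat t_n}S_g$, and on it is conjugate to $(L_n')^{-1}$. So it has $k$ eigenvalues of modulus larger than $1$. By (e), $\mathcal O_n$ lies in the normally contracted disc $S_{g_n}$, so there are also $d-k$ eigenvalues of modulus smaller than $1$.
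\end{proof}

\begin{teo}\label{t.generic}
For $r\in\{r_0,r_0+1,\dots,\infty\}$, a $C^r$-generic $g\in\U\cap\Diff^r(M)$ has neither attractors nor repellers. Each of $\Lambda_g$ and $\Lambda_g^-$ is accumulated by infinitely many classes reduced to periodic saddles.
\end{teo}

\begin{proof}
Let $\mathcal G_j$ be the set of $g\in\U\cap\Diff^r(M)$ with a hyperbolic periodic orbit in $\inte Q$ over $\inte X$, of unstable dimension $k$, at distance less than $1/j$ from $\hat q_g$. This set is open. It is dense, by Proposition \ref{p.create} and the density of smooth diffeomorphisms.

Let $g\in\bigcap_j\mathcal G_j$. By Proposition \ref{p.isolated}, these orbits are classes different from $\Lambda_g$. By Lemma \ref{l.inside}, they accumulate at a point of $\Lambda_g$. Every trapping neighborhood of $\Lambda_g$ meets one of them, and hence contains it. So $\Lambda_g$ is not an attractor, and by Lemma \ref{l.unique} there is no other candidate. Inversion is a homeomorphism of $\Diff^r(M)$, so the same argument for $g^{-1}$ gives a second residual set. We take the intersection.
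\end{proof}

\section{Localization of the remaining classes}\label{s.local}

For $g\in\U_1$, let $Y_g$ be the interior of the set $\{w:\varphi_g^{-j}(w)\in R\text{ for all }j\ge0\}$. Then $\varphi_g^{-1}(Y_g)\subset Y_g$.

\begin{lema}\label{l.holes}
Let $C\subset Q$ be a class of $g\in\U_1$ different from $\Lambda_g$. Then $C\subset S_g$ and $\pi(C)\subset Y_g$.
\end{lema}

\begin{proof}
The class $C$ misses the basin of $\Lambda_g$, so by Proposition \ref{p.cover} it has no point over $Z$. Since $\partial R\subset Z$, the set $C'$ of its points over $R$ is open and closed in $C$. By (b), $g(C\setminus Q^H)\subset C'$. In particular $g(C')\subset C'$. Also $C'\neq\emptyset$, since otherwise $C\subset Q^H$, and then $C\subset H_g\subset\Lambda_g$. Fine pseudo-orbits in $C$ cannot leave $C'$, so $C'=C$. By (e), $C\subset S_g$, and $\pi(C)$ is a compact $\varphi_g$-invariant subset of $\inte R$.

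Suppose that some $w\in\pi(C)$ is not in $Y_g$. Then there are points $u_n\to w$ whose backward orbits leave $R$. Let $e_n=\varphi_g^{-j_n}(u_n)$ be the first backward iterate outside $R$. We have $j_n\to\infty$ and $e_n\in O\setminus R\subset Z$. Passing to a subsequence, $\hat e_n$ converges to a point $p$ over $Z$.

Take a trapping neighborhood $U$ of $\Lambda_g$ whose closure misses $C$. By Proposition \ref{p.cover}, $g^j(p)\in U$ for some $j\ge0$. For large $n$ we then have $g^j(\hat e_n)\in U$ and $j_n\ge j$, so $\hat u_n=g^{j_n}(\hat e_n)\in U$. This contradicts $\hat u_n\to\hat w\in C$.
\end{proof}

\begin{teo}
For $g\in\U_1$, every class other than $\Lambda_g$ and $\Lambda_g^-$ lies in the orbit of a periodic disc. If $k=2$, all but finitely many classes lie in two embedded two-dimensional discs.
\end{teo}

\begin{proof}
The second statement follows from (a) and Lemma \ref{l.holes}. The two discs are $S_g$ and its counterpart in $B^-$.

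Let $C\neq\Lambda_g$ be a class in $Q$. The compact set $\pi(C)$ meets finitely many components of $Y_g$, and $\varphi_g^{-1}$ maps each of them into one of them. As $\pi(C)$ is invariant, the induced map on these components is onto, so it is a permutation. It is cyclic because $C$ is chain transitive.

Assume $k=3$. Each component of $Y_g$ lies in $R_0$ or in $R_1$. So the itineraries of the points of $\pi(C)$ are the shifts of one periodic sequence $\omega$. By $(*)$, the lift of $\Delta_\omega$ to $S_g$ is a periodic disc whose orbit contains $C$.

Assume $k=2$. A Jordan curve in $Y_g$ lies in one convex component of $R$, so the closed disc $\Delta$ that it bounds lies in $R$. Then $\varphi_g^{-1}(\Delta)\subset O$ is the disc bounded by another Jordan curve in $Y_g$. By induction, all backward images of $\Delta$ lie in $R$, so $\Delta\subset Y_g$. The components of $Y_g$ are therefore simply connected, that is, they are open discs. The lift of one that meets $\pi(C)$ is a periodic disc whose orbit contains $C$.

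Classes in $B^-$ are treated with $g^{-1}$. Each remaining class is a fixed saddle with simple positive eigenvalues. As $d\ge3$, it has a two-dimensional local strong stable or strong unstable manifold, and this is a periodic disc.
\end{proof}

\section{Basins and volume hyperbolicity}\label{s.basins}

\begin{prop}
For $g\in\U_1$, the basin of $\Lambda_g$ contains an open subset of $M$ of full Lebesgue measure.
\end{prop}

\begin{proof}
The points whose forward orbit meets $\inte Z\times\inte B^{d-k}$ form an open set, which is in the basin by Proposition \ref{p.cover}. Let $Y$ be its complement in $M$.

If $p\in Y\cap Q$, then by (b) we have $s(g^n(p))\in[-s_*,s_*]$ for all $n\ge0$. Since $2s_*<\ell$, Lemma \ref{l.volume} and Fubini's theorem show that $Y\cap Q$ has measure zero. So do its preimages. By (a), a forward orbit that never enters $Q$ either converges to one of finitely many saddles or stays in $B^-$. Both possibilities have measure zero, the second as in the proof of Lemma \ref{l.unique}.
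\end{proof}

\begin{obs}
In particular, $\Lambda_g$ contains every attractor of $g$ in the sense of Milnor \cite{Mi}. For generic $g\in\U$ it attracts an open dense set of full measure, but no neighborhood of itself.
\end{obs}

\begin{prop}
For $g\in\U$, the set $\Lambda_g$ has a dominated splitting $E^{ss}\oplus E^{cu}$, where $E^{ss}$ is uniformly contracted and $E^{cu}$ has dimension $k$ and uniformly expands volume. If $d=3$, then $\Lambda_g$ is not contained in a normally hyperbolic surface.
\end{prop}

\begin{proof}
The strictly invariant horizontal cone field gives a dominated splitting with $E^{cu}$ horizontal. The vertical cone field is backward invariant and, since $\eta\kappa<1$, meets the horizontal one only at zero. So it contains $E^{ss}$, which is contracted by Lemma \ref{l.cones}(3). By (c), the volume induced on $E^{cu}$ by $\pi$ is expanded by at least $\min(\lambda_0,\lambda)>1$.

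Let $d=3$, and suppose that $\Lambda_g$ lies in a locally invariant normally hyperbolic surface $\Sigma$. By Lemma \ref{l.inside}, $\Lambda_g$ contains $\hat K$ and a tangency between a two-dimensional stable manifold and a one-dimensional unstable manifold of $\hat K$. Thus $\Lambda_g$ has no dominated splitting whose first bundle has dimension two. So $\Sigma$ is normally contracted along $\Lambda_g$, and $T\Sigma=E^{cu}$ there by uniqueness of dominated splittings.

Take $p$ over $Z$. By Proposition \ref{p.cover}, $V(p)$ contains two distinct points of $\Lambda_g$. Their forward iterates form vertical pairs whose distance tends to zero. A limit of the normalized secants is a unit vertical vector tangent to $\Sigma$ at a point of $\Lambda_g$. This is impossible, as $E^{cu}$ is horizontal.
\end{proof}

This completes the proof of the Main Theorem.

\section{Examples in every isotopy class}\label{s.isotopy}

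\begin{teo}\label{t.dense}
Let $M$ and $r_0$ be as in the Main Theorem. Every smooth diffeomorphism of $M$ can be $C^0$-approximated, within its isotopy class, by a diffeomorphism with a $C^{r_0}$-open neighborhood whose $C^r$-generic elements have neither attractors nor repellers, for each $r\in\{r_0,r_0+1,\dots,\infty\}$.
\end{teo}

\begin{proof}
By \cite{SS}, the given map can be $C^0$-approximated within its isotopy class by a smooth diffeomorphism $f_0$ whose chain recurrent set is hyperbolic and totally disconnected. It has finitely many sinks and sources.

For each orbit of a sink, of period $n$, choose a small ball $B$ about one of its points so that $f_0^n(B)\subset\inte B$ and $B,\dots,f_0^{n-1}(B)$ are disjoint. Identify $B$ with $\hat Q$, and choose $E$ so that $f$ has the orientation of $f_0^n|_B$. The disc theorem gives $\theta$, supported in $\inte B$ and isotopic to the identity, with
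\[
(\theta\circ f_0)^n=\theta\circ f_0^n=f\quad\text{on }B.
\]
Do the same for the sources, using the inverse map as in section \ref{ss.open}. The resulting diffeomorphism is isotopic and $C^0$-close to $f_0$.

Let $g$ be $C^{r_0}$-close to it. The arguments of Lemma \ref{l.unique} and Theorem \ref{t.generic} apply to the return map $g^n$ on each ball $B$. Indeed, the only perturbation used is composition with a diffeomorphism supported in $\inte B$, and composing $g$ with it composes the return map with it. So, generically, no attractor meets these balls. No attractor meets the balls around the former sources, because the inverse return map contracts volume on the copy of $Q$ there. Any other class is the continuation of a totally disconnected basic set of saddle type. It does not contain its unstable manifolds, so it is not an attractor. The argument for repellers is symmetric.
\end{proof}

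\end{document}
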